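# A short proof of exact graph matching from partially correct seeds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Yu, Xu and Lin proved that counting 2-hop witnesses recovers the hidden matching between two correlated Erdős–Rényi graphs from a seed permutation that is correct on only a small fraction of the vertices. We give a short proof with the same hypotheses and constants. The idea is to fix the graphs and use the randomness of the seeds. Witness counts then reduce to hypergeometric variables, and the dependence between incorrect seeds, which is the main difficulty of the original proof, does not arise. The only concentration inequality needed is Chernoff's bound. We also prove their companion 1-hop theorem.

## 1. Introduction

### The model and the theorems

Draw a parent graph from $\mathcal G(n,p)$. Form $G_1$ and $G_2$ by keeping each parent edge with probability $s$, independently for the two graphs. The vertices of $G_2$ are relabelled by an unknown permutation, which we wish to recover. For the analysis we take this permutation to be the identity.

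We are also given a *seed permutation* $\pi$. It is independent of the graphs and uniform among the permutations of $[n]$ with exactly $\beta n$ fixed points, where $\beta<1$. The fixed points are the correct seeds.

The *$k$-hop algorithm* works as follows. Let $A_u$ be the set of vertices at distance exactly $k$ from $u$ in $G_1$, and define $B_v$ likewise in $G_2$. The number of witnesses for the pair $(u,v)$ is
$$W(u,v)=|\pi(A_u)\cap B_v|.$$
The algorithm repeatedly selects a largest remaining entry $W(u,v)$, matches $u$ to $v$, and deletes row $u$ and column $v$. Ties are broken arbitrarily. It *succeeds* if it outputs the identity.

Write $L=\log n$. All asymptotic notation refers to $n\to\infty$ and is uniform in $p,s,\beta$, which may depend on $n$.

**Theorem A** (2-hop; [11, Theorem 2]). *Suppose that $np^2\le 1/L$, that $nps^2\ge128L$, and that*
$$\beta\ge 600\max\left\{\frac{L}{n^2p^2s^4},\ \sqrt{\frac{L}{ns^4}},\ \sqrt{\frac{np^3(1-s)L}{s}}\right\}.$$
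*For sufficiently large $n$, the 2-hop algorithm succeeds with probability at least $1-1/n$.*

**Theorem B** (1-hop; [11, Theorem 1]). *Suppose that*
$$\beta\ge\max\left\{\frac{45L}{np(1-p)^2s^2},\ 30\sqrt{\frac{L}{n(1-p)^2s^2}}\right\}.$$
*For sufficiently large $n$, the 1-hop algorithm succeeds with probability at least $1-1/n$.*

### Previous work

Kazemi, Hassani and Grossglauser [6] obtained almost exact recovery from noisy seeds for $n^{-1}\ll p\le n^{-5/6-\varepsilon}$. Lubars and Srikant [7] introduced the seed model above. They showed that the 1-hop algorithm succeeds when $\beta\ge\max\{16L/(nps^2),\,8p/3\}$. Mossel and Xu [9] used larger neighbourhoods when all seeds are correct.

Theorems A and B are due to Yu, Xu and Lin [11], whose main result is Theorem A. Later work treats iterative refinement of a partial matching [8], a Gaussian analogue of Theorem B [1], and the case where almost all vertices are correct seeds [3]. I know of no proof of Theorem A other than the original.

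That proof fixes $\pi$ and uses the randomness of the graphs, so the events that different seeds are witnesses share edges. For a false pair, it splits the seeds into five types and subdivides the last type further. It applies Janson's inequality for dependency graphs [5] twice, uses a 1-hop witness estimate as an input, and absorbs the accumulated errors with six separate inequalities.

### What is new

The contribution is a simpler proof of Theorem A, which treats the two sources of randomness separately.

- **Lemma 2 involves no graphs.** It shows, for arbitrary sets $A$ and $B$, that $|\pi(A)\cap B|$ is close to $\beta|A\cap B|+(1-\beta)|A||B|/n$. It handles true and false pairs at once, and it applies to any graphs and any number of hops.
- **Lemma 3 involves no seeds.** It estimates $|A_u|$, $|B_v|$ and $|A_u\cap B_v|$.

The five seed types, the dependency graphs and the 1-hop input are no longer needed. The argument also gives failure probability $O(n^{-2})$.

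Three ideas are retained from [11]: the greedy criterion (1), exposing first neighbourhoods before second ones, and obtaining the factor $1-s$ from the correlation between a vertex's two degrees. No result of [11] is assumed.

Sections 2–5 contain the whole proof of Theorem A. Section 6 proves Theorem B, and Section 7 is an optional extension to non-random seeds.

## 2. Two elementary facts

The algorithm succeeds whenever
$$W(u,v)<\max\{W(u,u),W(v,v)\}\qquad\text{for all }u\ne v.\tag{1}$$
Indeed, suppose that only diagonal entries have been selected so far. If an off-diagonal entry $(u,v)$ remains, then so do $(u,u)$ and $(v,v)$, and one of them is larger. So the next selection is also diagonal.

We use Chernoff's bound in its square-root form, which goes back to Okamoto [10]. A *hypergeometric* variable is the size of the intersection of a fixed set with a uniformly random subset of prescribed size.

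**Lemma 1.** *Let $X$ be hypergeometric or a sum of independent indicators, with mean $\lambda$, and let $r>0$. With probability at least $1-2e^{-r^2}$,*
$$|\sqrt X-\sqrt\lambda|\le r,\qquad\text{and hence}\qquad -2r\sqrt\lambda\le X-\lambda\le 2r\sqrt\lambda+r^2.$$

*Proof.* Assume $\lambda>0$. We have $\mathbb E z^X\le e^{\lambda(z-1)}$ for all $z>0$. For independent indicators this follows from $1+t\le e^t$. The hypergeometric case follows from Hoeffding's theorem [4, Theorem 4]: a continuous convex function of a sample sum has no larger mean under sampling without replacement than with replacement.

Given $x>0$, take $z=\sqrt{x/\lambda}$. Markov's inequality bounds $\mathbb P(X\ge x)$ when $x>\lambda$, and $\mathbb P(X\le x)$ when $x<\lambda$, by
$$z^{-x}e^{\lambda(z-1)}\le e^{x(1/z-1)+\lambda(z-1)}=e^{-(\sqrt x-\sqrt\lambda)^2}.\qquad\square$$

## 3. The seeds

**Lemma 2.** *Fix $A,B\subseteq[n]$ and $r>0$, and put*
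$$W=|\pi(A)\cap B|,\qquad \mu=\beta|A\cap B|+(1-\beta)\frac{|A||B|}{n}.$$
*With probability at least $1-24e^{-r^2}$, we have $|\sqrt W-\sqrt\mu|\le\sqrt{10}\,r$.*

*Proof.* Let $m=(1-\beta)n$ be the number of points moved by $\pi$, so $m\ge2$. To generate $\pi$, choose a uniform $m$-set $U$, fix all points outside it, and permute $U$ uniformly, conditioned on fixing no point of $U$. The conditioning event has probability $\sum_{i=0}^m(-1)^i/i!\ge1/3$. We may therefore drop the conditioning, at the cost of a factor 3 in the failure probability.

Now $W=X+H$, where
$$X=|(A\cap B)\setminus U|,\qquad H=|\pi(A\cap U)\cap B|.$$
The variables $X$, $a=|A\cap U|$ and $b=|B\cap U|$ are hypergeometric. Given $U$, so is $H$, with mean $ab/m$. The conclusion of Lemma 1 holds for all four, except with probability $8e^{-r^2}$.

Since $a$, $b$ and their means are at most $m$, replacing first $a$ and then $b$ by its mean changes $\sqrt{ab/m}$ by at most $r$ each time. Hence
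$$\bigl|\sqrt X-\sqrt{\mathbb EX}\bigr|\le r,\qquad \bigl|\sqrt H-\sqrt{\mathbb Ea\,\mathbb Eb/m}\bigr|\le3r.\tag{2}$$
The vector $(\sqrt X,\sqrt H)$ has length $\sqrt W$, and the vector $(\sqrt{\mathbb EX},\sqrt{\mathbb Ea\,\mathbb Eb/m})$ has length $\sqrt\mu$. By (2), they are at distance at most $\sqrt{10}\,r$. $\square$

## 4. The graphs

In Sections 4 and 5 we take $k=2$. Put
$$q=ps,\qquad d=nq,\qquad D=nqs.$$
A pair of vertices is an edge of $G_i$ with probability $q$, and an edge of both graphs with probability $qs$. Distinct pairs are independent. The two density hypotheses of Theorem A give
$$128L\le D\le d\le\sqrt{n/L},\qquad d^4/n=np^2D^2\le D^2/L.\tag{3}$$

**Lemma 3.** *Assume (3). With probability $1-O(n^{-2})$, the following hold for all $u\neq v$:*

*(a) $|A_u|,|B_u|\le2d^2$;*

*(b) $\bigl||A_u|-|B_u|\bigr|\le\Delta:=8\sqrt{d^3(1-s)L}+5\sqrt{nL}$;*

*(c) $|A_u\cap B_u|\ge0.65D^2$ and $|A_u\cap B_v|\le0.04D^2$.*

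*Proof.* We apply Lemma 1 a total of $O(n^2)$ times with $r=2\sqrt L$, sometimes under a conditional law. Each application fails with probability at most $2n^{-4}$. We work on the event that none fails, and take $n$ large.

Let $N_i(u)$ be the set of neighbours of $u$ in $G_i$. For $u\ne v$, the sizes of $N_i(u)$, $N_1(u)\cap N_2(u)$ and $N_1(u)\cap N_2(v)$ are binomial. Their means are at most $d$, exactly $(1-1/n)D$, and at most $d^2/n\le1/L$, respectively. Since $r\le\sqrt{D/32}<0.18\sqrt D$, Lemma 1 gives
$$|N_i(u)|\le\sqrt2\,d,\qquad |N_1(u)\cap N_2(u)|\ge\tfrac23D,\qquad |N_1(u)\cap N_2(v)|\le5L.\tag{4}$$
The first bound proves (a).

**Proof of (b).** The sizes of $N_1(u)\setminus N_2(u)$ and $N_2(u)\setminus N_1(u)$ both have law $\mathrm{Bin}(n-1,q(1-s))$. By Lemma 1, the two degrees of $u$ therefore differ by at most $8\sqrt{d(1-s)L}+4L$.

Given $N_1(u)$, of size $x$, the variable $|A_u|$ is binomial with mean
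$$g(x)=(n-1-x)\bigl(1-(1-q)^x\bigr).$$
The function $g$ is $d$-Lipschitz on $\{0,\dots,n-1\}$, because
$$g(x+1)-g(x)=(n-2-x)q(1-q)^x-\bigl(1-(1-q)^x\bigr)$$
is a difference of two numbers in $[0,d]$. In particular $g(|N_1(u)|)\le\sqrt2\,d^2$, so Lemma 1 puts $|A_u|$ within $O(d\sqrt L)$ of $g(|N_1(u)|)$. The same holds for $|B_u|$ and $g(|N_2(u)|)$. Thus
$$\bigl||A_u|-|B_u|\bigr|\le d\bigl(8\sqrt{d(1-s)L}+4L\bigr)+O(d\sqrt L)\le\Delta,$$
where the last step uses $dL\le\sqrt{nL}$.

**Proof of (c).** Let $u,v$ be any vertices, possibly equal. Reveal, in both graphs, all pairs containing $u$ or $v$, and put $Z=\{u,v\}\cup N_1(u)\cup N_2(v)$. Then $A_u\cap B_v$ consists of the vertices $j\notin Z$ such that
$$jx\in G_1\ \text{ and }\ jy\in G_2\qquad\text{for some }x\in N_1(u),\ y\in N_2(v).\tag{5}$$
This event depends only on the pairs joining $j$ to $Z$, and these sets of pairs are disjoint for different $j\notin Z$. So $|A_u\cap B_v|$ is conditionally a sum of independent indicators. If $\lambda_{uv}$ is its conditional mean, Lemma 1 gives
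$$\Bigl|\sqrt{|A_u\cap B_v|}-\sqrt{\lambda_{uv}}\Bigr|\le r=o(D).\tag{6}$$

If $u=v$, keep only the choices $x=y$ in (5). Since $|Z|=o(n)$ and $Dqs=D^2/n=o(1)$, the bounds (4) give
$$\lambda_{uu}\ge(n-|Z|)\bigl(1-(1-qs)^{2D/3}\bigr)=\bigl(\tfrac23-o(1)\bigr)D^2.$$

If $u\ne v$, take a union bound over $(x,y)$ in (5). There are at most $5L$ choices with $x=y$, each of probability $qs$. For $x\neq y$ the two edge events are independent. The pair $jx$ has been revealed only if $x=v$, and the pair $jy$ only if $y=u$. Therefore, by (4),
$$\begin{aligned}
\lambda_{uv}&\le\sum_{j}\Bigl[5Lqs+\bigl(2dq+\mathbf 1_{j\in N_1(v)}\bigr)\bigl(2dq+\mathbf 1_{j\in N_2(u)}\bigr)\Bigr]\\
&\le5LD+\frac{4d^4}{n}+\frac{8d^3}{n}+5L\ \le\ \bigl(\tfrac5{128}+o(1)\bigr)D^2,
\end{aligned}$$
where the last step uses (3). As $2/3>0.65$ and $5/128<0.04$, part (c) follows from (6). $\square$

## 5. Proof of Theorem A

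Put $S=\beta D^2$. The hypothesis on $\beta$ says exactly that
$$\max\Bigl\{L,\ \frac{d^2}{n}\sqrt{nL},\ \frac{d^2}{n}\sqrt{d^3(1-s)L}\Bigr\}\le\frac S{600}.\tag{7}$$
Fix graphs satisfying the conclusions of Lemma 3, and let
$$\mu(u,v)=\beta|A_u\cap B_v|+(1-\beta)\frac{|A_u||B_v|}{n}.$$
Apply Lemma 2 with $r=2\sqrt L$ to all $n^2$ pairs. With probability $1-O(n^{-2})$, every $\sqrt{W(u,v)}$ is within $\rho=\sqrt{40L}$ of $\sqrt{\mu(u,v)}$. We check that (1) then holds.

Let $u\ne v$. Take $w=u$ if $|A_u|\ge|B_v|$, and $w=v$ otherwise. By Lemma 3(a) and (b),
$$|A_u||B_v|\le\max\{|A_w|,|B_w|\}^2\le|A_w||B_w|+2d^2\Delta.$$
By (7), $2d^2\Delta/n\le26S/600<0.05S$. Lemma 3(c) now gives
$$\mu(w,w)-\mu(u,v)\ge(0.65-0.04-0.05)S=0.56S.$$
Lemma 3 and (7) also give
$$L\mu(u,v)\le0.04SL+\frac{4d^4L}{n}\le\Bigl(\frac{0.04}{600}+\frac4{600^2}\Bigr)S^2<\Bigl(\frac S{100}\Bigr)^2.$$
Consequently
$$\bigl(\sqrt{\mu(u,v)}+2\rho\bigr)^2-\mu(u,v)=4\sqrt{40L\mu(u,v)}+160L\le0.26S+0.27S<0.56S.$$
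It follows that
$$\sqrt{W(u,v)}\le\sqrt{\mu(u,v)}+\rho<\sqrt{\mu(w,w)}-\rho\le\sqrt{W(w,w)}.$$
This proves (1). The total failure probability is $O(n^{-2})$, which is at most $1/n$ for large $n$. $\blacksquare$

## 6. Proof of Theorem B

Now $A_u=N_1(u)$ and $B_v=N_2(v)$. Put $T=\beta nqs(1-p)$, so that $\beta nqs+mq^2=nq^2+T$, where $m=(1-\beta)n$. The hypothesis gives
$$L\le\frac T{45},\qquad \sqrt{L\beta nqs}\le\frac T{\sqrt{45}},\qquad\sqrt{Lnq^2}\le\frac T{30}.$$

**False pairs.** Here we argue as in [11]. Fix $\pi$ and $u\neq v$, and write
$$W(u,v)=\sum_j\mathbf 1_{uj\in G_1}\mathbf 1_{v\pi(j)\in G_2}.$$
Terms with $j=u$ or $\pi(j)=v$ vanish, and at most two terms have $j=v$ or $\pi(j)=u$. The vertex pairs in the remaining terms are all distinct. So $W(u,v)$ is stochastically at most $2+\mathrm{Bin}(n,q^2)$. Lemma 1 with $r=2\sqrt L$ gives, except with probability $2n^{-4}$,
$$W(u,v)\le nq^2+\tfrac4{30}T+\tfrac4{45}T+2=nq^2+\tfrac29T+2.$$

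**True pairs.** Write $W(u,u)=X+H$ and drop the conditioning, as in the proof of Lemma 2. This time fix $U$ and let the graphs be random. Then $X$, $a$ and $b$ are binomial, and
$$\beta nqs-1\le\mathbb EX\le\beta nqs,\qquad mq^2-2\le\mathbb Ea\,\mathbb Eb/m\le mq^2.$$
Given the graphs, $H$ is hypergeometric with mean $ab/m$. Hence (2) follows as before. With $r=\frac32\sqrt L$ we obtain, except with probability $24n^{-9/4}$,
$$\begin{aligned}
W(u,u)&\ge nq^2+T-3-2r\sqrt{\beta nqs}-6r\sqrt{nq^2}\\
&\ge nq^2+\Bigl(1-\frac3{\sqrt{45}}-\frac9{30}\Bigr)T-3\ \ge\ nq^2+\tfrac14T-3.
\end{aligned}$$

Since $T\ge45L\to\infty$, this exceeds the bound for false pairs when $n$ is large. A union bound shows that (1) fails with probability at most $2n^{-2}+24n^{-5/4}\le1/n$. $\blacksquare$

## 7. Supplement: non-random seeds

The theorems are stated in [11] for uniform $\pi$, but the argument there applies to each fixed permutation $\pi_0$ with $\beta n$ fixed points. The present approach gives this too. The extra ingredient is the standard colouring device that underlies [5].

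Properly colour the nontrivial cycles of $\pi_0$ with three colours, and colour the fixed points arbitrarily. Within a colour class, the sets $\{j,\pi_0(j)\}$ are disjoint. Let $\xi_1,\dots,\xi_n$ be independent, and let $Y$ be a sum of indicators whose $j$th term depends only on $\xi_j$ and $\xi_{\pi_0(j)}$. Applying Lemma 1 to each class, and then the triangle inequality in $\mathbb R^3$, gives
$$\mathbb P\bigl(|\sqrt Y-\sqrt{\mathbb EY}|>\sqrt3\,r\bigr)\le6e^{-r^2}.\tag{8}$$

For Theorem B, let $\xi_j$ be the state of the pair $uj$ in the two graphs. Then (8) with $Y=H$ replaces the second bound in (2), since $mq^2-2\le\mathbb EH\le mq^2$.

For Theorem A, relabelling the vertices does not change the probability of (1). So we may take $\pi=\sigma\pi_0\sigma^{-1}$, with $\sigma$ uniform and independent of the graphs. For fixed $A,B$,
$$W=|\pi(A)\cap B|=\sum_j\mathbf 1_{\sigma(j)\in A}\mathbf 1_{\sigma(\pi_0(j))\in B}.$$
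Let $\xi_j$ record which of the four cells of the Venn diagram of $A$ and $B$ contains $\sigma(j)$. These labels are distributed as i.i.d. labels, drawn in proportion to the cell sizes and conditioned on the four counts equalling their means. That event has probability at least $(n+1)^{-4}$ [2, Theorem 11.1.4].

For i.i.d. labels, the displayed sum has mean exactly $\mu$. Thus (8) with $r=3\sqrt L$ gives $|\sqrt W-\sqrt\mu|\le\sqrt{27L}<\rho$, except with probability $6(n+1)^4n^{-9}=O(n^{-5})$. This replaces Lemma 2 in Section 5, and the rest of the proof is unchanged.
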